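\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Pair correlation for generic diagonal forms via the divisor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's two theorems on the pair correlation of generic diagonal forms in shrinking intervals. The only arithmetic input is the divisor bound.
\end{abstract}
\maketitle

\section{Introduction and statements}

Sarnak \cite{S} showed that the values at integers of almost every positive binary quadratic form have Poisson pair correlation, and VanderKam \cite{V} extended this to forms of degree $k$ in $k$ variables. Both arguments use the off-diagonal coefficients. For binary forms, diagonal ones included, Eskin, Margulis and Mozes \cite{EMM} obtained the result under a Diophantine condition, by ergodic methods. Bourgain \cite{B} treated generic diagonal forms in two further cases: ternary quadratic forms, where he reached intervals far shorter than the mean spacing, and forms of degree $k\ge3$ in $k$ variables. The ternary case has since been studied by Blomer and Li \cite{BL} for generic coefficients and by Kim, Marklof and Welsh \cite{KMW} for Diophantine ones. Their theorems do not cover Bourgain's range of intervals. This note proves both theorems of \cite{B} by one elementary argument.

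The first concerns
\[
Q(x)=x_1^2+\alpha_2x_2^2+\alpha_3x_3^2,\qquad \alpha_2,\alpha_3>0.
\]
Put
\[
R(a,b;T)=T^{-3/2}\,\#\{m,n\in\Z_+^3:\ m\ne n,\ Q(m),Q(n)\le T,\ Q(m)-Q(n)\in[a,b]\}
\]
and
\begin{equation}\label{c1}
c=\lim_{\ve\to0}\frac1\ve\,\big|\{x,y\in\R_+^3:\ Q(x)\le1,\ |Q(x)-Q(y)|<\ve/2\}\big|.
\end{equation}
It makes no difference below whether $\Z_+$ contains $0$.

\begin{theorem}[Bourgain]
For almost all $(\alpha_2,\alpha_3)\in\R_+^2$, and for all $A>0$ and $0<\rho<1$,
\[
R(a,b;T)\sim c\,T^{1/2}(b-a)\qquad(T\to\infty),
\]
uniformly over intervals $[a,b]\subset[-A,A]$ with $b-a\ge T^{-\rho}$.
\end{theorem}

For the second, let $k\ge3$ and
\[
F(x)=x_1^k+\alpha_2x_2^k+\dots+\alpha_kx_k^k,\qquad c=|\{x\in\R_+^k: F(x)\le1\}|,
\]
\[
R(a,b;T)=T^{-1}\,\#\{m,n\in\Z_+^k:\ m\ne n,\ F(m),F(n)\le T,\ F(m)-F(n)\in[a,b]\}.
\]

\begin{theorem}
Let $\theta=1/6$ if $k=3$, and $\theta=1/k$ if $k\ge4$. For almost all $(\alpha_2,\dots,\alpha_k)\in\R_+^{k-1}$, and for all $A>0$ and $0<\rho<\theta$,
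\[
R(a,b;T)\sim c^2(b-a)\qquad(T\to\infty),
\]
uniformly over intervals $[a,b]\subset[-A,A]$ with $b-a\ge T^{-\rho}$.
\end{theorem}

In \cite{B}, Theorem 2 is stated for some unspecified $\rho>0$. The pairs $m=(2,m')$, $n=(1,m')$ all give the same difference, so Theorem 1 fails for $\rho>1$ and Theorem 2 fails for $\rho>1/k$. Thus $\theta$ is optimal for $k\ge4$.

The proof in \cite{B} localizes the variables to short separated intervals and takes logarithms to pass to Dirichlet sums. It then uses the fourth moment of the zeta function for Theorem 1, and exponential sum bounds and Hua's inequality for Theorem 2. We need none of these steps. We keep the additive Fourier integral of Davenport and Heilbronn \cite{DH} and average over all the coefficients, including the first. The variance is then bounded by a sum of areas of intersections of strips in the plane. A single mean square estimate controls all intervals $[a,b]$ at once.

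Several ingredients are borrowed. Combining a variance bound with the Borel--Cantelli lemma follows \cite{S}. Br\"udern and Dietmann \cite{BD} estimated the first moment of the Davenport--Heilbronn integral over the coefficients. The work closest in method is that of Sun, Wang and Zhao \cite{SWZ}, who take its second moment and factor it over the coordinates, as we do. They count small values of a diagonal form with one free coefficient for each variable, whereas here each coefficient occurs twice. Mean squares over the target value are familiar from work on exceptional sets such as \cite{PW}, and a determinant count related to \eqref{det} appears in \cite[(3.18)]{B}.

\section{Preliminaries}

This section applies to both theorems. Let $(d,k)=(3,2)$ and $\theta=1$, or let $d=k\ge3$ with $\theta$ as in Theorem 2. Write $F_\alpha(x)=\alpha_1x_1^k+\dots+\alpha_dx_d^k$. Given $A$ and $0<\rho<\theta$, set
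\[
N=T^{1/k},\qquad M=N^{2d-k},\qquad X=T^\theta,\qquad H=T^{(\theta-\rho)/(k+1)}.
\]
Here $M$ is the expected order of the number of pairs per unit length, and $1/X$ will be the smoothing scale. The intervals to be considered are those with
\begin{equation}\label{range}
[a,b]\subset[-A,A],\qquad b-a\ge T^{-\rho}=H^{k+1}/X,
\end{equation}
and all estimates are uniform over them. Since $X\le N^2$, we have $H^3=o(N^2)$.

We write $U\lesssim V$ for $U=O(V)$, and $U\lessapprox V$ if $U=O_\ve(T^\ve V)$ for every $\ve>0$. Constants may depend on the fixed parameters, and on $\alpha$ when it is not being averaged. Also $e(y)=e^{2\pi iy}$ and $\widehat w(t)=\int w(y)e(-ty)\,dy$.

\noindent\emph{Fixing the region of summation.}
We first make the set of lattice points independent of $\alpha$. For $\alpha,\gamma\in\R_+^d$ put
\[
\Omega_\gamma=\{x\in\R_+^d:F_\gamma(x)\le1\},\qquad B=\{m\in\Z_+^d:F_\gamma(m)\le T\},
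\]
\[
P_{\alpha,\gamma}(a,b;T)=\#\{m,n\in B:\ m\ne n,\ F_\alpha(m)-F_\alpha(n)\in[a,b]\}.
\]
By homogeneity, $F_\alpha$ maps Lebesgue measure on $\R_+^d$ to the measure with density $\frac dk|\Omega_\alpha|y^{d/k-1}$ on $\R_+$. So it maps Lebesgue measure on $\Omega_\gamma$ to a measure with a smaller, compactly supported density $\sigma$. Let $\kappa=\kappa(\alpha,\gamma)=\int\sigma^2$. For $\gamma$ close to $\alpha$, the two densities agree below $1-\ve$ and $\sigma$ vanishes above $1+\ve$. Hence
\[
\lim_{\gamma\to\alpha}\kappa(\alpha,\gamma)=\kappa(\alpha,\alpha)=\int_0^1\Big(\frac dk|\Omega_\alpha|\,y^{d/k-1}\Big)^2dy.
\]
When $\alpha_1=1$, this is the constant \eqref{c1} in Theorem 1 and the constant $c^2$ in Theorem 2.

It suffices to prove that, for fixed $\gamma,A,\rho$ and almost all $\alpha\in\R_+^d$,
\begin{equation}\label{goal}
P_{\alpha,\gamma}(a,b;T)\sim\kappa M(b-a)\qquad\text{along }T=T_j=e^{\sqrt j}.
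\end{equation}
Indeed, almost every $\alpha$ then satisfies \eqref{goal} for all rational $\gamma,A,\rho$. If $\gamma_i'>\alpha_i>\gamma_i''$ for all $i$ and $T_j\le T\le T_{j+1}$, then
\[
P_{\alpha,\gamma'}(a,b;T_j)\le P_{\alpha,\alpha}(a,b;T)\le P_{\alpha,\gamma''}(a,b;T_{j+1}).
\]
Apply \eqref{goal} with a slightly larger $\rho$, use $T_{j+1}/T_j\to1$, and let $\gamma',\gamma''\to\alpha$. This gives $P_{\alpha,\alpha}\sim\kappa(\alpha,\alpha)M(b-a)$ for real $T\to\infty$, all $A$ and all $\rho<\theta$. The last property is preserved under $\alpha\mapsto\lambda\alpha$, by rescaling $a,b,T$. By Fubini it holds almost everywhere on some hyperplane $\alpha_1=\lambda$, and therefore almost everywhere on $\alpha_1=1$.

From now on $\gamma,A,\rho$ are fixed and $T$ runs through the $T_j$.

\noindent\emph{Averaging.}
Let $\E$ denote expectation over $\alpha\in\R^d$ with respect to the Fej\'er density $\prod_i\big(\frac{\sin\pi\alpha_i}{\pi\alpha_i}\big)^2$. It has the same null sets as Lebesgue measure, and
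\begin{equation}\label{fejer}
0\le\E\,e(\alpha\cdot z)=\prod_i\max(0,1-|z_i|)\le 1_{\|z\|_\infty\le1}.
\end{equation}
Since $\sum_jT_j^{-\delta}<\infty$ for every $\delta>0$, Markov's inequality and the Borel--Cantelli lemma show that, for $Y_T(\alpha)\ge0$,
\begin{equation}\label{BC}
\E\,Y_T\lessapprox V_T\quad\Longrightarrow\quad\text{almost surely, $Y_T\le H^{1/2}V_T$ for all large $T$.}
\end{equation}

\noindent\emph{Differences of two powers.}
Choose $C$ with $B\subset[0,CN]^d$, and let $r(p)$ count the solutions of $p=x^k-y^k$ in integers $0\le x,y\le CN$. If $p\ne0$, then $x-y$ divides $p$, and this divisor determines $x$ and $y$. The divisor bound $\tau(n)=O_\ve(n^\ve)$ therefore gives
\begin{equation}\label{r}
r(0)\lesssim N,\qquad r(p)\lessapprox1\quad(p\ne0),\qquad \sum_pr(p)^2\lessapprox N^2.
\end{equation}
If $h=x-y>0$, then $h\le x$ and
\begin{equation}\label{hx}
x^k-y^k\ge hx^{k-1}\ge(hx)^{k/2}.
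\end{equation}
Counting the pairs $(h,x)$ with $hx\le U^{2/k}$, we obtain
\begin{equation}\label{small}
\sum_{0<|p|\le U}r(p)\lessapprox U^{2/k},\qquad\text{and hence}\qquad\sum_{|p|\lesssim H}r(p)\lesssim N.
\end{equation}

\noindent\emph{The main term.}
Let $f(t)=\sum_{m\in B}e(tF_\alpha(m))$. We claim that, for almost all $\alpha\in\R_+^d$,
\begin{equation}\label{main}
\int_{|t|\le1/H}|f(t)|^2dt\sim\kappa M.
\end{equation}
For $|t|\le H/T$ we compare the sum with an integral. Only $O(N^{d-1})$ unit lattice cubes meet the boundary of the convex set $N\Omega_\gamma$, and $tF_\alpha$ varies by $O(H/N)$ on each cube inside it. Thus
\[
f(t)=N^d\,\widehat\sigma(-Tt)+O(N^{d-1}H).
\]
On $|t|\le H/T$, the squared $L^2$ norm of the first term is $M\int_{-H}^H|\widehat\sigma|^2\sim\kappa M$, by Plancherel. That of the error is $O(MH^3/N^2)=o(M)$.

For the other $t$, \eqref{fejer} and \eqref{small} give
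\[
\E|f(t)|^2\le\Big(\sum_{|p|\le1/|t|}r(p)\Big)^d\lessapprox N^d+|t|^{-2d/k}.
\]
As $d\ge k$, it follows that
\[
\E\int_{H/T<|t|\le1/H}|f(t)|^2dt\lessapprox\frac{N^d}H+\Big(\frac TH\Big)^{2d/k-1}\lesssim\frac MH.
\]
By \eqref{BC} this range almost surely contributes $o(M)$, which proves \eqref{main}.

\section{Proof of Theorem 1}

Here $d=3$, $k=2$, $X=N^2=T$ and $M=T^2$. We keep the general notation in the steps that will be reused for Theorem 2.

To a pair $(m,n)\in B^2$ attach the vector $u=(m_i^k-n_i^k)_{i\le d}$, so that $F_\alpha(m)-F_\alpha(n)=\alpha\cdot u$. Call a coordinate \emph{large} if $|u_i|>H$. Call the pair \emph{good} if $u$ has at least two large coordinates, and \emph{bad} otherwise. Let $\mathcal U$ be the collection of vectors of good pairs, counted with multiplicity. It does not depend on $\alpha$. Put
\[
I=\{t:1/H<|t|\le HX\},\qquad G(t,s)=\#\{u,v\in\mathcal U:\ \|tu-sv\|_\infty\le1\}.
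\]
We prove three counting estimates and then deduce \eqref{goal} from them:
\begin{gather}
\#\{\text{bad pairs}\}\lesssim M,\label{A1}\\
\#\{\text{bad pairs with $m\ne n$ and $|\alpha\cdot u|\le A$}\}\lessapprox HM/X,\label{A2}\\
\iint_{I^2}G(t,s)\,dt\,ds\lessapprox H^kM^2/X.\label{A3}
\end{gather}

\noindent\emph{The counting estimates.}
A bad pair has two coordinates with $|u_i|\le H$. By \eqref{small} there are $O(N\cdot N\cdot N^2)$ such pairs, which is \eqref{A1}. If also $|\alpha\cdot u|\le A$, then the third coordinate is $O(H)$ too. If $m\ne n$, some coordinate is nonzero, so \eqref{small} leaves $\lessapprox H\cdot N\cdot N$ pairs. This is \eqref{A2}.

For \eqref{A3}, consider the strips
\[
S(p,q)=\{(t,s)\in I^2:\ |tp-sq|\le1\},\qquad p,q\in\Z.
\]
Let $K=\sum_{p,q}r(p)r(q)1_{S(p,q)}$, and let $K_*$ be the same sum restricted to $pq\ne0$. For fixed $(t,s)\in I^2$, the condition $|tp-sq|\le1$ allows at most $2H+1$ values of $q$ for each $p$, and vice versa. By Cauchy--Schwarz and \eqref{r},
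\begin{equation}\label{sup}
K\le(2H+1)\sum_pr(p)^2\lessapprox HN^2.
\end{equation}
If $u_i$ is large, then $|tu_i|>1$, so $|tu_i-sv_i|\le1$ forces $v_i\ne0$. Counting one coordinate at a time, we get
\begin{equation}\label{GK}
G\le3KK_*^2\lessapprox HT\,K_*^2\qquad\text{on }I^2.
\end{equation}
For nonzero $p,q,p',q'$, the areas of the strips satisfy
\begin{equation}\label{area}
|S(p,q)|\le\frac{4HX}{\max(|p|,|q|)},\qquad |S(p,q)\cap S(p',q')|\le\frac4{|pq'-p'q|}.
\end{equation}
Expand $K_*^2$ and put $\Delta=pq'-p'q$. Once $p,q',\Delta$ are given, so is the nonzero integer $p'q=O(T^2)$, and the divisor bound leaves $\lessapprox1$ choices of $(p',q)$. Use the first bound in \eqref{area} when $\Delta=0$ and the second otherwise. Since all the weights are $\lessapprox1$,
\begin{equation}\label{det}
\iint_{I^2}K_*^2\lessapprox\sum_{0<|p|,|q'|\lesssim T}\Big(\frac{HT}{|p|}+\sum_{0<|\Delta|\lesssim T^2}\frac1{|\Delta|}\Big)\lessapprox HT^2.
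\end{equation}
With \eqref{GK} this gives $\iint_{I^2}G\lessapprox H^2T^3$, which is \eqref{A3}.

\noindent\emph{Deduction of \eqref{goal}.}
Fix a smooth $w\ge0$ supported in $[-1,1]$ with $\int w=1$. Let $g(t)=\sum_{u\in\mathcal U}e(t\,\alpha\cdot u)$ and
\[
D(\xi)=\sum_{u\in\mathcal U}Xw\big(X(\alpha\cdot u-\xi)\big)=\int_\R g(t)\,\widehat w(t/X)\,e(-t\xi)\,dt,\qquad|\xi|\le A+1.
\]
We split the integral into three ranges.

For $|t|\le1/H$ we have $\widehat w(t/X)e(-t\xi)=1+O(1/H)$. Also $g=|f|^2+O(M)$ by \eqref{A1}. So by \eqref{main} this range almost surely contributes $(\kappa+o(1))M$, uniformly in $\xi$.

The range $|t|>HX$ contributes $O(1)$, because $|g|\lesssim N^{2d}$, $\widehat w$ decays faster than any power, and $H$ is a positive power of $T$.

Let $D_1(\xi)$ be the contribution of the remaining range $I$. By \eqref{fejer} and \eqref{A3},
\[
\E|D_1(\xi)|^2\le\iint_{I^2}\big|\E\,g(t)\overline{g(s)}\big|\,dt\,ds\le\iint_{I^2}G\lessapprox H^kM^2/X.
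\]
Integrate in $\xi$ and apply \eqref{BC}. Almost surely, for all large $T$,
\[
\int_{|\xi|\le A+1}|D_1(\xi)|^2d\xi\le H^{k+1/2}M^2/X.
\]

Now let $[a,b]$ be any interval satisfying \eqref{range}, and put $J_\pm=[a\mp1/X,\,b\pm1/X]$. Then $|J_\pm|\sim b-a$, and Cauchy--Schwarz gives
\[
\int_{J_\pm}|D_1|\lesssim\big((b-a)H^{k+1/2}M^2/X\big)^{1/2}\le H^{-1/4}M(b-a).
\]
Hence both outer terms in
\[
\int_{J_-}D\ \le\ \#\{u\in\mathcal U:\ \alpha\cdot u\in[a,b]\}\ \le\ \int_{J_+}D
\]
are $\sim\kappa M(b-a)$. Good pairs have $m\neq n$, so the middle term is their contribution to $P_{\alpha,\gamma}(a,b;T)$. By \eqref{A2} and \eqref{range}, the bad pairs contribute $\lessapprox H^{-k}M(b-a)$. This proves \eqref{goal}, and with it Theorem 1. \qed

\section{Proof of Theorem 2}

Now $d=k\ge3$ and $M=N^k$, while $X=N^{1/2}$ for $k=3$ and $X=N$ for $k\ge4$. This time call a pair good if $u$ has at least one large coordinate, and define $\mathcal U$ and $G$ accordingly. The deduction of \eqref{goal} used only Section 2 and \eqref{A1}--\eqref{A3}, so it is enough to verify these three estimates.

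A bad pair has $|u_i|\le H$ for every $i$. By \eqref{small} there are $O(N^k)$ bad pairs, and $\lessapprox HN^{k-1}\le HM/X$ of them have $m\ne n$. This gives \eqref{A1} and \eqref{A2}.

The bounds \eqref{sup} and \eqref{area} hold for every $k$. A large coordinate of $u$ again forces the corresponding coordinate of $v$ to be nonzero, so
\[
G\le kK^{k-1}K_*\lessapprox(HN^2)^{k-1}K_*\qquad\text{on }I^2.
\]
By \eqref{hx} and the choice of $X$,
\[
\sum_{p\ne0}\frac{r(p)}{|p|^{1/2}}\le2\Big(\sum_{1\le x\le CN}x^{-k/4}\Big)^2\lessapprox\frac NX.
\]
Since $\max(|p|,|q|)\ge|pq|^{1/2}$, the first bound in \eqref{area} yields
\[
\iint_{I^2}K_*\le4HX\Big(\sum_{p\ne0}\frac{r(p)}{|p|^{1/2}}\Big)^2\lessapprox\frac{HN^2}X.
\]
Therefore $\iint_{I^2}G\lessapprox(HN^2)^k/X=H^kM^2/X$. This is \eqref{A3}, and Theorem 2 follows. \qed

\end{document}
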